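\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\p}{\varphi}
\newcommand{\dd}{\delta}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Per}{\operatorname{Per}}
\def\subset{\subseteq}

\begin{document}

\title[A Shannon Sampling Theorem on LCA Groups]{A Shannon Sampling Theorem for Shift-Invariant Spaces on LCA Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94A20, 43A15; Secondary 42C15, 41A05, 13C10.}
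\keywords{Shift-invariant spaces, LCA groups, Nyquist rate, complete interpolating sets, frames, Riesz bases}

\begin{abstract}
We prove that every shift-invariant space generated by finitely many continuous, compactly supported functions with linearly independent translates has a sampling formula at exactly the Nyquist rate, with periodic nodes and compactly supported cardinal functions. This holds on $\R^d$ for every $d$, and more generally on compactly generated LCA groups. We characterize the spaces that have such a formula, and show that a frame of translates with compactly supported generators and dual always contains a Riesz basis. In the plane, stability of the compactly supported generators is enough for a periodic complete interpolating set to exist. Without compact support, such a set exists for an open and dense set of generators, but for each $d\ge2$ there are stable Schwartz generators with no complete interpolating set at all.
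\end{abstract}

\maketitle

\section{Introduction}

A set $\Lambda$ is a {\it complete interpolating set} for a Hilbert space $V$ of continuous functions if $f\mapsto f|_\Lambda$ is an isomorphism from $V$ onto $\ell^2(\Lambda)$. The samples then determine $f$ stably, and they can be prescribed freely. Shannon's theorem says that $\Z$ is such a set for the Paley--Wiener space, and Kluv\'anek \cite{Klu} extended it to locally compact abelian (LCA) groups.

The usual substitute for the Paley--Wiener space is a {\it shift-invariant space}, spanned by the translates of functions $\p_1,\dots,\p_r$ along a lattice $H$. Cabrelli and Paternostro \cite{CP}, who name Kluv\'anek's theorem among their motivations, described these spaces on LCA groups and characterized their frames and Riesz bases of translates. Their results identify the {\it Nyquist rate}. If the translates of the generators form a Riesz basis, then stable periodic sampling needs at least $r$ nodes per fundamental domain of $H$, and a periodic complete interpolating set has exactly $r$. The question is whether this rate is attained, that is, whether the space has a Shannon theorem.

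For one generator on the line, Walter \cite{Wal} and Janssen \cite{Jan} showed that $y+\Z$ works when the Zak transform of the generator has no zero over $y$. Djokovic and Vaidyanathan \cite{DV} used periodic nonuniform nodes on the line to obtain compactly supported reconstruction functions; see also \cite{GHP}, where this is done by oversampling. Much more is known for totally positive generators \cite{GRS}.

In several variables there are results for particular spaces, such as box splines on the three-direction mesh \cite{BHR} and various bivariate spline spaces \cite{NZ}. The general results known to us stop short of the Nyquist rate. Random periodic patterns sample stably at a logarithmic cost in density \cite{ACR}. Sampling sets and interpolating sets with density arbitrarily close to the critical one were obtained by Agora, Antezana and Cabrelli \cite{AAC} for Paley--Wiener spaces on LCA groups, and by Bownik and van Velthoven \cite{BV1}, \cite{BV2} for a wide class of reproducing kernel spaces. One cannot pass to the limit in these theorems, since some Paley--Wiener spaces have no complete interpolating set \cite{KNO}.

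The difficulty can be seen in the fibers. For a periodic set of critical density, one needs a determinant in $d$ variables to have no zeros on the torus, and for $d\geq2$ such zeros survive perturbations. For compactly supported cardinal functions the determinant must even be a monomial. By contrast, a generic $n\times r$ matrix of Laurent polynomials in $d$ variables has a polynomial left inverse only when $n\ge r+d$ \cite{LFD}.

We show that the Nyquist rate is nevertheless attained. Let $\p_1,\dots,\p_r$ be continuous and compactly supported, with linearly independent translates along a finitely generated lattice $H$. Then there are a subgroup $H'$ of finite index, $s=r[H:H']$ points $y_j$, and {\it compactly supported} functions $\psi_j$ in the space, such that
$$f(x)=\sum_{j=1}^{s}\sum_{h\in H'}f(y_j+h)\,\psi_j(x-h)$$
for every $f$ in the space, and the samples are free. No positivity, symmetry, smoothness or local linear independence is assumed, and the dimension is arbitrary. Theorem \ref{main} gives the necessary and sufficient condition for such a formula.

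We complement this with four results.
\begin{itemize}
\item A frame of translates with compactly supported generators and a compactly supported dual contains a periodic Riesz basis (Theorem \ref{frames}).
\item In the plane, all stable compactly supported generators admit a periodic complete interpolating set (Theorem \ref{plane}).
\item In every dimension, so does an open and dense set of generators in the Wiener amalgam space (Theorem \ref{generic}).
\item For $d\ge 2$ there are stable Schwartz generators on $\R^d$ with no complete interpolating set, periodic or not (Theorem \ref{counter}).
\end{itemize}
We do not know whether stability alone suffices for compactly supported generators when $d\ge3$.

The positive results rest on a periodic version of the fact that a spanning set contains a basis (Theorem \ref{basis}). We prove it by cutting $\Z^d$ into slabs. A flat cut can carry exponential waves along its sides, and the main step is to shape the cut so that this cannot happen. We use the duality between difference equations and modules, as in Oberst \cite{Ob}, and a Rees algebra argument of Artin--Rees type. A related ring-theoretic property of band matrices in one dimension and on trees was proved in \cite{AOP}.

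Section \ref{sec-back} fixes the notation. Section \ref{sec-basis} contains the theorem on periodic bases. In Section \ref{sec-samp} we apply it to sampling and to frames, and in Section \ref{sec-stable} we treat generators that are only stable.

\section{Background and Notation}\label{sec-back}

\subsection{$H$-invariant spaces}

\begin{standing}
$G$ is a second countable LCA group, and $H$ is a finitely generated uniform lattice in $G$, that is, a finitely generated discrete subgroup with $G/H$ compact.
\end{standing}

Finite generation is automatic when $G$ is compactly generated. Arbitrary countable lattices are discussed in Remark \ref{general}.

As in \cite{CP}, we write $t_hf(x)=f(x-h)$, and a closed subspace of $L^2(G)$ is {\it $H$-invariant} if all $t_h$, $h\in H$, preserve it. For $\Phi=(\p_1,\dots,\p_r)$ we denote by $E_H(\Phi)$ the indexed family $(t_h\p_i)$ and by $S(\Phi)$ its closed span. We call $\Phi$ {\it stable} if $E_H(\Phi)$ is a Riesz basis for $S(\Phi)$.

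A set is {\it periodic} if it is a finite disjoint union $\Lambda=\bigcup_{j=1}^s(y_j+H')$, where $H'$ has finite index in $H$. Suppose that $\Phi$ is stable and that $\Lambda$ is a complete interpolating set for $S(\Phi)$. The $H'$-translates of the reproducing kernels at $y_1,\dots,y_s$ then form a Riesz basis. By \cite[Theorem 4.3]{CP}, the number of generators of a Riesz basis of $H'$-translates is the dimension of almost every fiber space. Hence $s=r[H:H']$, which is the Nyquist rate.

\subsection{Convolution operators}

The finitely supported functions $H\to\C^n$ form a free module over the Noetherian ring $\C[H]$, with $h$ acting by translation. For $H=\Z^d$ this is the ring of Laurent polynomials. A {\it convolution operator} is a map
$$(Ac)(x)=\sum_w A_w\,c(x-w)$$
given by finitely many matrices $A_w$. It acts on all functions, and on finitely supported ones it is a matrix over $\C[H]$. On $\Z^d$ we always use the $\ell^1$ norm $|\cdot|$. We say that $A$ has {\it range} $\rho$, a positive integer, if $A_w=0$ for $|w|>\rho$.

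We will use two standard facts.
\begin{enumerate}
\item[(F1)] Under the bilinear pairing $v\cdot c=\sum_{h,i} v(h,i)c(h,i)$, the space of all functions $H\to\C^n$ is the algebraic dual of the space of finitely supported ones. So a subspace of the latter is determined by its annihilator.
\item[(F2)] If a matrix over $\C[\Z^m]$ has the same rank $k$ at all points of $(\C^*)^m$, then its image is a direct summand.
\end{enumerate}
For (F2), note that the minors of size $k+1$ vanish, and those of size $k$ generate the unit ideal by the Nullstellensatz. Hence the cokernel is projective \cite[Proposition 20.8]{Eis}.

\subsection{Compactly supported generators}

Let $\p_1,\dots,\p_r\in L^2(G)$ have compact support. Let $\Cc$ be the space of all functions $H\to\C^r$, and $\Cc_0$ the finitely supported ones. The sum
$$Tc=\sum_{h,i}c(h,i)\,t_h\p_i,\qquad c\in\Cc,$$
is locally finite, and we put $S_*(\Phi)=T\Cc$. The translates of $\Phi$ are {\it linearly independent} if $T$ is injective on $\Cc$. The $H$-translates of a compact set have bounded overlap, so $T$ is bounded from $\ell^2$ to $L^2(G)$.

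\begin{definition}
We say that $\Phi$ has a {\it compactly supported dual} if there are compactly supported $\tilde\p_1,\dots,\tilde\p_r\in L^2(G)$, not necessarily in $S(\Phi)$, such that
\begin{equation}\label{dual}
f=\sum_{h,i}\langle f,t_h\tilde\p_i\rangle\,t_h\p_i\qquad\text{for }f=\p_1,\dots,\p_r.
\end{equation}
\end{definition}

This holds, for instance, if $E_H(\Phi)$ is a tight frame for $S(\Phi)$. Assume \eqref{dual} and put $\tilde Tf=(\langle f,t_h\tilde\p_i\rangle)_{h,i}$. Then $T\tilde T$ is the identity on $S_*(\Phi)$ by local finiteness, and on $S(\Phi)$ by continuity. It follows that
$$S(\Phi)=T\ell^2=S_*(\Phi)\cap L^2(G),$$
and that $E_H(\Phi)$ is a frame for this space. The convolution operator $P=\tilde TT$ satisfies
\begin{equation}\label{P}
P^2=P,\qquad TP=T,\qquad \ker P=\ker T\quad\text{on }\Cc.
\end{equation}

The next lemma is known on $\R^d$; see \cite{BR}.

\begin{lemma}\label{indep}
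If the translates of $\Phi$ are linearly independent, then $\Phi$ has a compactly supported dual with $\tilde TT=I$ on $\Cc$.
\end{lemma}

\begin{proof}
The functionals $c\mapsto\langle Tc,\xi\rangle$, with $\xi\in L^2(G)$ compactly supported, form a subspace of $\Cc_0$. Its annihilator is $\ker T=0$, so it is all of $\Cc_0$ by (F1). Choose $\tilde\p_i$ with $\langle Tc,\tilde\p_i\rangle=c(0,i)$ for all $c$.
\end{proof}

\section{Periodic Bases in Projective Modules}\label{sec-basis}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{basis}
Let $H$ be a finitely generated abelian group, and let $\M$ be a projective $\C[H]$-module generated by $v_1,\dots,v_n$. Then there are a subgroup $H'$ of finite index and an $H'$-invariant set $B\subset H\times\{1,\dots,n\}$ such that $(hv_i)_{(h,i)\in B}$ is a basis of the vector space $\M$.
\end{theorem}

The point is that the basis is selected from the given vectors. Linear combinations are not allowed, because in the application the vectors are point evaluations.

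\subsection{Extending local solutions}

The proof requires some preparation. We first show that a solution of a difference equation on a polytope extends to the whole lattice, after a boundary layer is discarded. The thickness of the layer depends on the directions of the faces but not on their positions.

\begin{lemma}\label{extend}
Let $A$ be a convolution operator on $\Z^k$ and let $\lambda_1,\dots,\lambda_p:\Z^k\to\Z$ be homomorphisms. For $t\in\Z^p$ put
$$\Pi(t)=\{u\in\Z^k:\lambda_l(u)\ge t_l\text{ for all }l\}.$$
There is an integer $D\geq0$ with the following property. If $t\in\Z^p$ and $Ac=0$ on $\Pi(t)$, then there is a function $g$ with $Ag=0$ on $\Z^k$ and $g=c$ on $\Pi(t+D\mathbf 1)$.
\end{lemma}

\begin{proof}
Write $z^u$ for the monomials of $\C[\Z^k]$. There are finitely many $b_\beta\in\C[\Z^k]^n$ such that the components of $(Ac)(u)$ are the numbers $(z^ub_\beta)\cdot c$. Let $M$ be the module generated by the $b_\beta$.

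Grade the Noetherian ring $\mathcal B=\C[\Z^k][w_1,\dots,w_p]$ by $\Z^p$, with $\deg z^u=(\lambda_l(u))_l$ and $\deg w_l=-e_l$. Setting $w_1=\dots=w_p=1$ identifies the part of $\mathcal B^n$ of degree $t$ with the elements of $\C[\Z^k]^n$ supported in $\Pi(t)$. The homogeneous elements that are sent into $M$ span a graded submodule of $\mathcal B^n$. It has finitely many homogeneous generators, of degrees $t^\nu$ and with images $f_\nu\in M$. Thus every element of $M$ supported in $\Pi(t')$ is a linear combination of the $z^uf_\nu$ with $u\in\Pi(t'-t^\nu)$.

The $f_\nu$ are linear combinations of finitely many $z^{u'}b_\beta$. Choose $D\geq0$ with $D\ge t^\nu_l-\lambda_l(u')$ for all $\nu$, all $l$ and all these $u'$. Then every element of $M$ supported in $\Pi(t+D\mathbf 1)$ is a combination of the $z^ub_\beta$ with $u\in\Pi(t)$, and so it is annihilated by $c$. Hence there is a linear functional on $\C[\Z^k]^n$ that vanishes on $M$ and agrees with $c$ on the elements supported in $\Pi(t+D\mathbf 1)$. This is the function $g$.
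\end{proof}

\subsection{Walls}

Let $d\ge1$ and $m=d-1$. We regard $\Z^m$ as the hyperplane $x_d=0$ in $\Z^d$. Let $F$ be the space of finitely supported functions $\Z^d\to\C^n$, and $F(W)$ the subspace of those supported in $W$. Given $\rho$, a {\it wall} of period $L$ is an $L\Z^m$-invariant set $W$ such that, for some integer $R$,
\begin{equation}\label{wall}
\{|x_d|\le\rho\}\subset W\subset\{|x_d|\le R\}.
\end{equation}
Then $F(W)$ is a free module of finite rank over $\RR=\C[L\Z^m]$.

Let $\tau_j$ be translation by $Le_j$, $1\le j\le m$, and let $a\in(\C^*)^m$. A function $c$ is {\it $a$-periodic} if $\tau_jc=a_jc$ for all $j$. The map
$$\Per_af=\sum_{\nu\in\Z^m}a^{-\nu}\tau^\nu f$$
commutes with convolution operators. It sends $F(W)$ onto the $a$-periodic functions supported in $W$, and its kernel is $\sum_j(\tau_j-a_j)F(W)$. So, when a convolution operator on $F(W)$ is written as a matrix over $\RR$, the value of this matrix at $a$ describes its action on $a$-periodic functions.

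\begin{proposition}\label{goodwall}
Let $P$ be a convolution operator of range $\rho$ on $\Z^d$ with $P^2=P$. Then there is a wall $W$ such that $PF(W)$ is a direct summand of the $\RR$-module $F$.
\end{proposition}

The wall will be a union of neighborhoods of the skeleta of a cubical grid in $\Z^m$, with larger radii for smaller skeleta. For $d=3$ it is a plate with a grid of ribs, and with knobs where the ribs cross. We will remove a solution of $Pc=0$ first from the panels, then from the ribs, and finally from the knobs.

\begin{proof}
{\it Step 1: The constants.} We define $R_q$, $D_q$ and $M_q=R_q+D_q$ for $0\le q\le m$, starting from $R_0=\rho$ and $D_0=0$. Suppose that they are defined up to some $q<m$.

Let $J\subset\{1,\dots,m\}$ have $q$ elements, and let $J'$ be its complement. Write $x=(y,u)$, where $y=(x_j)_{j\in J\cup\{d\}}$ and $u=(x_j)_{j\in J'}$. Define the finite set
$$Y_J=\Big\{y:\ |y|\le M_q,\ \text{ and }\ |y_d|+\sum_{j\in I}|y_j|\le R_{|I|}\text{ for some }I\subset J\Big\}.$$
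Functions supported in $Y_J\times\Z^{J'}$ can be viewed as vector-valued functions of $u$, and $P$ acts on them as a convolution operator on $\Z^{J'}$. Apply Lemma \ref{extend} to this operator and to all the forms $\sum_{j\in I}\pm u_j$ with $\emptyset\ne I\subset J'$. Let $D'_q$ be the largest of the resulting constants as $J$ varies, and put
$$R_{q+1}=M_q+2\rho,\qquad D_{q+1}=M_q+D_q+\rho+D'_q.$$
The sequences $R_q$, $D_q$ and $M_q$ are increasing. Once they are all defined, fix $L>2(M_m+2\rho)$.

\smallskip
{\it Step 2: The wall.} For $1\le j\le m$ and $I\subset\{1,\dots,m\}$ let
$$\dd_j(x)=\operatorname{dist}(x_j,L\Z),\qquad \sigma_I(x)=|x_d|+\sum_{j\in I}\dd_j(x).$$
Define
$$W=\bigcup_{I}\{\sigma_I\le R_{|I|}\},\qquad \Sigma_q=\bigcup_{|I|\ge q}\{\sigma_I\le R_{|I|}+D_q\}.$$
Then $W$ is a wall of period $L$, we have $\Sigma_0=W$, and $Y_J\times\Z^{J'}\subset W$ for every $J$ as above. Let $K_W=\{f\in F(W):Pf=0\}$. We will show that, for every $a\in(\C^*)^m$,
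\begin{equation}\label{cut}
c\text{ is $a$-periodic},\quad \operatorname{supp}c\subset W,\quad Pc=0\quad\Longrightarrow\quad c\in\Per_aK_W.
\end{equation}

\smallskip
{\it Step 3: Passing from $\Sigma_q$ to $\Sigma_{q+1}$.} Let $q<m$, and let $c$ be an $a$-periodic solution of $Pc=0$ supported in $W\cap\Sigma_q$. We claim that there is $f\in K_W$ such that $c-\Per_af$ is supported in $W\cap\Sigma_{q+1}$.

Fix $J$ with $|J|=q$. For an integer $\theta\ge0$ let
$$\Pi_\theta=\Big\{u\in\Z^{J'}:\ \sum_{j\in I}\min(u_j,L-u_j)>R_{q+|I|}+\theta\ \text{ for all }\emptyset\ne I\subset J'\Big\}.$$
This is a polytope of the kind in Lemma \ref{extend}, for the forms chosen in Step 1. On it we have $0<u_j<L$, so $\min(u_j,L-u_j)=\dd_j$. We first check that
\begin{equation}\label{pattern}
|y|\le M_q+2\rho,\quad u\in\Pi_{D_q},\quad c(y,u)\ne0\quad\Longrightarrow\quad y\in Y_J.
\end{equation}
Let $x=(y,u)$ be such a point. If $I$ meets $J'$, then
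$$\sigma_I(x)\ge\sum_{j\in I\cap J'}\dd_j(x)>R_{q+|I\cap J'|}+D_q\ge R_{|I|}+D_q.$$
Also $\dd_j(x)=|y_j|$ for $j\in J$, by the choice of $L$. Therefore $x\in\Sigma_q$ forces $|y|=\sigma_J(x)\le M_q$, and $x\in W$ forces $\sigma_I(x)\le R_{|I|}$ for some $I\subset J$. This proves \eqref{pattern}.

Let $\tilde c$ be equal to $c$ on $Y_J\times\Z^{J'}$ and to zero elsewhere. Then $(P\tilde c)(y,u)=0$ whenever $u\in\Pi_{D_q+\rho}$. Indeed, consider the ball of radius $\rho$ about $(y,u)$. If $|y|>M_q+\rho$, then $\tilde c=0$ on this ball. Otherwise $\tilde c=c$ on it, by \eqref{pattern}. Lemma \ref{extend} now gives a function $g_J$, supported in $Y_J\times\Z^{J'}$, such that $Pg_J=0$ and
\begin{equation}\label{agree}
g_J(y,u)=\tilde c(y,u)=c(y,u)\qquad\text{for }|y|\le M_q,\quad u\in\Pi_{D_q+\rho+D'_q}.
\end{equation}

Let $g'_J$ be equal to $g_J$ for $u\in[0,L)^{J'}$ and to zero elsewhere, and put
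$$f_J=g'_J-Pg'_J.$$
This function has finite support, and $Pf_J=0$ because $P^2=P$. Suppose that $(Pg'_J)(x)\ne0$ at $x=(y,u)$. Then $|y|\le M_q+\rho$. Since $Pg_J=0$, the ball of radius $\rho$ about $u$ must meet both $[0,L)^{J'}$ and its complement. So $\dd_j(x)\le\rho$ for some $j\in J'$, and $\sigma_{J\cup\{j\}}(x)\le M_q+2\rho=R_{q+1}$. Hence
\begin{equation}\label{error}
\operatorname{supp}Pg'_J\subset W\cap\Sigma_{q+1},
\end{equation}
and in particular $f_J\in K_W$.

Let $f=\sum_{|J|=q}f_J$ and let $x\notin\Sigma_{q+1}$. By \eqref{error}, the claim reduces to
\begin{equation}\label{goal}
c(x)=\sum_{|J|=q}(\Per_ag'_J)(x).
\end{equation}
If $\sigma_J(x)>M_q$ for all $J$ of size $q$, then $x\notin\Sigma_q$ and both sides vanish. Otherwise take $J$ with $\sigma_J(x)\le M_q$. For $\emptyset\ne I\subset J'$ we have
\begin{equation}\label{deep}
\sum_{j\in I}\dd_j(x)=\sigma_{J\cup I}(x)-\sigma_J(x)>R_{q+|I|}+D_q+\rho+D'_q.
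\end{equation}
In particular $\dd_j(x)>M_q$ for all $j\in J'$, so only this $J$ contributes to \eqref{goal}. By $a$-periodicity we may assume that $x=(y,u)$ with $|y|\le M_q$ and $u\in[0,L)^{J'}$. The right side of \eqref{goal} is then $g_J(x)$, which equals $c(x)$ by \eqref{deep} and \eqref{agree}. The claim follows.

\smallskip
{\it Step 4: Conclusion.} By Step 3, it is enough to prove \eqref{cut} for $c$ supported in $W\cap\Sigma_m$. The set $\Sigma_m$ is the union of the balls of radius $M_m$ about the points of $L\Z^m$, and these balls are more than $2\rho$ apart. So the restriction $f$ of $c$ to the ball about $0$ satisfies $Pf=0$, and $c=\Per_af$.

Now view $P:F(W)\to F(\{|x_d|\le R_m+\rho\})$ as a matrix $P_W$ over $\RR$. Let $Z$ be a finite matrix whose columns generate $K_W$. Statement \eqref{cut} says that $\ker P_W(a)$ is the image of $Z(a)$ for all $a\in(\C^*)^m$. Thus $\operatorname{rank}P_W(a)+\operatorname{rank}Z(a)$ is constant. Both ranks are lower semicontinuous and $(\C^*)^m$ is connected, so each of them is constant. The proposition follows from (F2).
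\end{proof}

\subsection{Cutting into slabs}

Parallel copies of a wall split a module into pieces that are periodic in only $d-1$ directions.

\begin{lemma}\label{slabs}
Let $A:F\to F'$ be a convolution operator of range $\rho$ between spaces of finitely supported functions on $\Z^d$. Assume that $\ker A$ is spanned by functions supported in balls of radius $\rho$. Let $W$ be a wall as in \eqref{wall}, let $L'=2(R+\rho)+1$, and let $\kappa$ be translation by $L'e_d$. Put $U=\sum_{j\in\Z}\kappa^jAF(W)$, and let $Q$ be the image of $AF(\{0<x_d<L'\})$ in $AF/U$. Then, as $\RR$-modules:
\begin{enumerate}
\item[(i)] The sum defining $U$ is direct, and $F'/U$ is a direct sum of copies of $F'(\{|x_d|\le R+\rho\})/AF(W)$.
\item[(ii)] $AF/U=\bigoplus_{j\in\Z}\kappa^jQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in $AF(W)$ are supported in $\{|x_d|\le R+\rho\}$, and the translates of this set by multiples of $L'e_d$ partition $\Z^d$. This gives (i).

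For (ii), let $W^*=\bigcup_j(W+jL'e_d)$, so that $AF/U\cong F/(\ker A+F(W^*))$. The complement of $W^*$ is the disjoint union of the sets
$$C_j=\{jL'<x_d<(j+1)L'\}\setminus W^*,$$
which are more than $2\rho$ apart by \eqref{wall}. Modulo $F(W^*)$, each of the functions spanning $\ker A$ is therefore supported in a single $C_j$. So the quotient is the direct sum of the images of the spaces $F(C_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
The group $H$ has a subgroup $\Z^d$ of finite index. Over $\C[\Z^d]$, the module $\M$ is projective, and it is generated by the translates of the $v_i$ by coset representatives. So we may assume that $H=\Z^d$, and we argue by induction on $d$. For $d=0$ the theorem says that a finite spanning set contains a basis.

Let $d\ge1$. The surjection $F=\C[\Z^d]^n\to\M$ splits. Hence we may assume that $\M=PF$ for an idempotent convolution operator $P$ of some range $\rho$, and that the vectors $hv_i$ are the images under $P$ of the standard basis vectors of $F$. The images of these basis vectors under $I-P$ span $\ker P$, and they are supported in balls of radius $\rho$. So Lemma \ref{slabs} applies to $A=P$ and to the wall $W$ of Proposition \ref{goodwall}.

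The $\RR$-module $PF(W)$ is a direct summand of $F$, so it is projective. By Lemma \ref{slabs}(i), $U$ is a direct summand of $F$, and hence of $PF$. Therefore $PF/U$ is projective, and so is its summand $Q$.

Both $PF(W)$ and $Q$ are spanned by finitely many $L\Z^m$-orbits of the vectors $hv_i$, taken modulo $U$ in the case of $Q$. The induction hypothesis for the group $L\Z^m$ gives sets $B_1,B_2\subset\Z^d\times\{1,\dots,n\}$ that index bases of $PF(W)$ and of $Q$. They are invariant under a common subgroup $H_1$ of finite index in $L\Z^m$.

By Lemma \ref{slabs}, the $\kappa$-translates of $B_1$ index a basis of $U$, and those of $B_2$ index a basis of $PF/U$. Their union $B$ indexes a basis of $PF$, and it is invariant under $H'=H_1+\Z L'e_d$.
\end{proof}

\section{Sampling Formulas and Riesz Bases for $H$-invariant Spaces}\label{sec-samp}

We can now prove the main result. A set $X\subset G$ is a {\it set of uniqueness} for a space of functions if only the zero function of that space vanishes on $X$.

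\begin{theorem}\label{main}
For an $H$-invariant space $V\subset L^2(G)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $V=S(\Phi)$ for a finite family $\Phi=(\p_1,\dots,\p_r)$ in $C_c(G)$ that has a compactly supported dual.
\item[(ii)] $V$ consists of continuous functions, and there are a subgroup $H'\subset H$ of finite index, points $y_1,\dots,y_s\in G$ and functions $\psi_1,\dots,\psi_s\in V\cap C_c(G)$ such that $\psi_j(y_k+h)=\dd_{jk}\dd_{h0}$ for $h\in H'$, and
\begin{equation}\label{shannon}
f(x)=\sum_{j=1}^s\sum_{h\in H'}f(y_j+h)\,\psi_j(x-h)\qquad\text{for all }f\in V,\ x\in G.
\end{equation}
\end{enumerate}
If (i) holds, the nodes $\Lambda=\{y_1,\dots,y_s\}+H'$ can be chosen inside any $H$-invariant set of uniqueness $X$ for $S_*(\Phi)$. Formula \eqref{shannon} then holds on all of $S_*(\Phi)$, and for every $1\le p\le\infty$ the map $f\mapsto f|_\Lambda$ is an isomorphism from $S_*(\Phi)\cap L^p(G)$ onto $\ell^p(\Lambda)$.

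In particular, all of this holds for $V=S(\Phi)$ whenever $\p_1,\dots,\p_r\in C_c(G)$ have linearly independent translates, and then $s=r[H:H']$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ For $x\in G$ define $v_x\in\Cc_0$ by $v_x(h,i)=\p_i(x-h)$. Then $(Tc)(x)=v_x\cdot c$, and $v_{x+h}$ is the translate of $v_x$ by $h$. Let $X$ be as in the statement, for example $X=G$, and let $N$ be the span of the $v_x$ with $x\in X$.

The annihilator of $N$ is $\ker T$. By \eqref{P}, this is also the annihilator of $P^t\Cc_0$, where $P^t$ is the transpose of $P$. So (F1) gives $N=P^t\Cc_0$, and it also gives $v_x\in N$ for every $x\in G$. Since $P^t$ is idempotent, $N$ is a finitely generated projective $\C[H]$-module. It is generated by finitely many $v_x$ with $x\in X$, taken from different cosets of $H$. By Theorem \ref{basis}, there is a periodic set $\Lambda=\bigcup_{j=1}^s(y_j+H')\subset X$ such that $(v_\lambda)_{\lambda\in\Lambda}$ is a basis of the vector space $N$.

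By (F1), there are unique $b_\lambda\in\Cc$ such that
\begin{equation}\label{expand}
P^tv=\sum_{\lambda\in\Lambda}(v\cdot b_\lambda)\,v_\lambda\qquad\text{for all }v\in\Cc_0,
\end{equation}
where each sum is finite. By uniqueness, $b_{\lambda+h}$ is the translate of $b_\lambda$ by $h\in H'$. The standard basis of $\Cc_0$ consists of finitely many $H'$-orbits, and each of its vectors has a finite expansion \eqref{expand}. Hence each $b_\lambda$ has finite support.

Put $\psi_j=Tb_{y_j}\in V\cap C_c(G)$. Taking $v=v_x$ in \eqref{expand}, we get
$$v_x=\sum_{j=1}^s\sum_{h\in H'}\psi_j(x-h)\,v_{y_j+h}.$$
For $x\in\Lambda$ this gives the cardinal property of the $\psi_j$. Pairing with $c\in\Cc$ gives \eqref{shannon} for $f=Tc$.

Let $K$ be a relatively compact open set containing the $y_j$. The restrictions to $K$ of the functions in $S_*(\Phi)$ form a finite dimensional space of bounded continuous functions. Hence
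$$|f(y_j+h)|\le C\|f\|_{L^p(K+h)}\qquad\text{for all }f\in S_*(\Phi),\ h\in H'.$$
By bounded overlap, $\|f|_\Lambda\|_p\le C'\|f\|_p$. Again by bounded overlap, the map $\alpha\mapsto\sum_{j,h}\alpha(y_j+h)\,t_h\psi_j$ is bounded from $\ell^p(\Lambda)$ to $S_*(\Phi)\cap L^p(G)$. It is the inverse of the restriction map.

$(ii)\Rightarrow(i)$ The $H'$-translates of $\Psi=(\psi_1,\dots,\psi_s)$ are linearly independent by the cardinal property. Lemma \ref{indep} and \eqref{shannon} give compactly supported $\tilde\psi_j$ such that
$$f=\sum_{j}\sum_{h\in H'}\langle f,t_h\tilde\psi_j\rangle\, t_h\psi_j\qquad\text{for all }f\in V.$$
This series converges in $L^2(G)$, so $V=S(\Psi)$. Since $V$ is $H$-invariant, the identity remains true when $H'$ is replaced by any of its cosets in $H$. Averaging over the cosets shows that the functions $\tilde\psi_j/[H:H']$ form a compactly supported dual of $\Psi$.

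Finally, linear independence implies (i) by Lemma \ref{indep}. In that case $N=\Cc_0$ is free of rank $r[H:H']$ over $\C[H']$, and $v_{y_1},\dots,v_{y_s}$ is a basis of this module.
\end{proof}

\begin{remark}
For $G=\R^d$ and $H=\Z^d$ we can take for $X$ the points with dyadic coordinates. Then $\Lambda$ is a periodic subset of a grid $2^{-k}\Z^d$. The theorem applies to all continuous, compactly supported orthonormal or biorthogonal scaling vectors. For them, nonredundant samples and scaling coefficients determine each other through finite filters.

In general one cannot take $H'=H$. For the cubic B-spline $\p$, that would make $\sum_h\p(y+h)z^h$ a unit of $\C[\Z]$ for some $y$, whereas this polynomial always has at least three terms. We have not tried to estimate the index of $H'$.
\end{remark}

\begin{remark}\label{general}
Let $H$ be any countable uniform lattice, as in \cite{CP}, and assume (i). Let $C$ be a compact set containing the supports of all $\p_i$ and $\tilde\p_i$. The finite set $H\cap(C-C)$ generates a subgroup $H_0$. The proof of $(i)\Rightarrow(ii)$ does not use compactness of $G/H$, so it applies to $H_0$ and gives nodes $\Lambda_0\subset C+H_0$. If $\Theta$ is a section of $H/H_0$, the sets $C+H_0+\theta$, $\theta\in\Theta$, are disjoint. Therefore $\Lambda_0+\Theta$ is a complete interpolating set for $S(\Phi)$, and \eqref{shannon} holds with $H'+\Theta$ in place of $H'$.
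\end{remark}

Applying Theorem \ref{basis} to the generators themselves, instead of the point evaluations, gives a result on frames.

\begin{theorem}\label{frames}
Let $\Phi$ be a finite family of compactly supported functions in $L^2(G)$ with a compactly supported dual. Then the frame $E_H(\Phi)$ contains a Riesz basis for $S(\Phi)$ that is invariant under a subgroup of finite index in $H$. This basis has a biorthogonal system of compactly supported functions in $L^2(G)$.
\end{theorem}

\begin{proof}
By \eqref{P}, the module $T\Cc_0$ is isomorphic to $P\Cc_0$, so it is projective. Theorem \ref{basis} gives $H'$ and an $H'$-invariant set $B$ such that $(t_h\p_i)_{(h,i)\in B}$ is a basis of the vector space $T\Cc_0$. This family is complete in $S(\Phi)$.

For $c\in\Cc_0$, let $Zc$ be the coefficient sequence of $Tc$ in this basis. The map $Z$ commutes with $H'$, so it is a finite matrix over $\C[H']$ and is bounded on $\ell^2$. If $c\in\Cc_0$ is supported in $B$, then $Z\tilde TTc=ZPc=Zc=c$. This gives the lower Riesz bound. It also shows that the coordinates of $Z\tilde T$ are biorthogonal functionals, and these are represented by finite combinations of the $t_h\tilde\p_i$.
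\end{proof}

For $G=\Z^d$, Theorem \ref{frames} concerns oversampled filter banks with finite filters and perfect reconstruction. After a periodic set of outputs is deleted, every such bank becomes critically sampled, and it can still be inverted by finite filters.

\section{Stable Generators}\label{sec-stable}

We now assume only stability, and ask for a complete interpolating set with no condition on the supports of the cardinal functions.

\subsection{Compactly supported generators in the plane}

\begin{theorem}\label{plane}
Suppose that $H$ has rank one or two. If $\Phi$ is a finite stable family in $C_c(G)$, then $S(\Phi)$ has a periodic complete interpolating set.
\end{theorem}

Here the module of point evaluations need not be projective. The following lemma takes the place of \eqref{cut}.

\begin{lemma}\label{planewall}
Let $A:F\to F'$ be a convolution operator of range $\rho$ on $\Z^2$. Assume that $z_1^L-a$ acts injectively on $F'/AF$ whenever $L\ge1$ and $|a|=1$. Then there is a wall $W$, of some period $L$, such that $z_1^L-a$ acts injectively on $F'/AF(W)$ whenever $|a|=1$.
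\end{lemma}

\begin{proof}
The elements of $AF$ supported in $\{|x|\le3\rho\}$ form a finite dimensional space. Choose $R\ge\rho$ such that this space lies in $AF(\{|x|\le R\})$. Let $D$ be the constant of Lemma \ref{extend} for the forms $\pm x_1$ and for $A$ acting on functions supported in the strip $\{|x_2|\le\rho\}$. Put
$$L=2(R+3\rho+D+1),\qquad W=\{|x_2|\le\rho\}\cup\{|x_2|+\dd_1(x)\le R\},$$
where $\dd_1(x)=\operatorname{dist}(x_1,L\Z)$, and write $\tau=z_1^L$.

If $Ae=0$ and $x_2$ is bounded on the support of $e$, put $\partial_te=A(\chi_{\{x_1\ge t\}}e)$. This is an element of $F'$ supported in $|x_1-t|\le\rho$, and it depends only on the values of $e$ in $|x_1-t|\le2\rho$. Its class modulo $AF$ does not depend on $t$.

Let $|a|=1$, and let $c$ be an $a$-periodic solution of $Ac=0$ supported in $W$. Then $(\tau-a)\partial_0c=a(\partial_Lc-\partial_0c)\in AF$. By hypothesis, $\partial_tc\in AF$ for all $t$. For $R<x_1<L-R$ the function $c$ vanishes outside the strip. So Lemma \ref{extend} gives a solution $g$ of $Ag=0$, supported in the strip, with
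$$g=c\qquad\text{for }R+\rho+D<x_1<L-R-\rho-D.$$
Then $\partial_{L/2}g=\partial_{L/2}c\in AF$, and so $\partial_0g$ and $\partial_Lg$ lie in $AF$. By the choice of $R$, they equal $Af_0$ and $Af_L$, with $f_0$ and $f_L$ supported in the balls of radius $R$ about $(0,0)$ and $(L,0)$.

The function $f=\chi_{\{0\le x_1<L\}}g-f_0+f_L$ lies in $F(W)$ and satisfies $Af=0$. The difference $c-\Per_af$ is supported in $\{\dd_1\le R+\rho+D\}$, a union of vertical strips that are more than $2\rho$ apart. As in Step 4 of the proof of Proposition \ref{goodwall}, we conclude that $c\in\Per_a(F(W)\cap\ker A)$.

Now suppose that $(\tau-a)v=Ae$, with $v\in F'$ and $e\in F(W)$. Then $A\Per_ae=0$. So $\Per_ae=\Per_ae'$ for some $e'\in F(W)\cap\ker A$, and $e-e'=(\tau-a)e''$ with $e''\in F(W)$. Since $F'$ is torsion free, $v=Ae''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Passing to a free subgroup of finite index, and adding translates to $\Phi$, we may assume that $H=\Z^d$ with $d\in\{1,2\}$. Define $v_x$ as in the proof of Theorem \ref{main}. The module $N\subset\Cc_0$ spanned by all the $v_x$ has finitely many generators $v_{x_1},\dots,v_{x_n}$, with the $x_j$ in different cosets of $H$. So $N=AF$, where $A:F\to\Cc_0$ is the convolution operator that sends the basis vector indexed by $(h,j)$ to $v_{x_j+h}$.

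The matrix $A(z)$ has rank $r$ at each point of the torus $\mathbb T^d$. Otherwise $Tc=0$ for some $c(h)=z^h\xi$ with $z\in\mathbb T^d$ and $\xi\ne0$. The truncation $c_k$ of $c$ to a cube of side $k$ would then satisfy $\|c_k\|^2=k^d\|\xi\|^2$ and $\|Tc_k\|^2=O(k^{d-1})$, contradicting stability. Let $g$ be the Laurent polynomial that equals, on $\mathbb T^d$, the sum of the squared moduli of the $r\times r$ minors of $A$. Then $g>0$ on $\mathbb T^d$, and $g\Cc_0\subset N$ by Cramer's rule.

We claim that there are a periodic set $\Lambda$ and a Laurent polynomial $q$ without zeros on $\mathbb T^d$, such that the vectors $v_\lambda$, $\lambda\in\Lambda$, are linearly independent and their span contains $qN$. If $d=1$, then $N$ is free, and Theorem \ref{basis} gives the claim with $q=1$.

Let $d=2$. The module $\Cc_0/N$ has finitely many associated primes, and their union is its set of zero divisors \cite[Theorem 3.1]{Eis}. Choose a point $\zeta\in(\C^*)^2$ in the zero set of each of these primes. They all contain $g$, so $\zeta\notin\mathbb T^2$. After a change of basis in $\Z^2$ we may assume that $|\zeta_1|\ne1$ for all the chosen points. If $|a|=1$, then $z_1^L-a$ lies in no associated prime. Hence Lemma \ref{planewall} applies.

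Take $\rho$ so large that Lemma \ref{slabs} also applies, which is possible because $\ker A$ is finitely generated. Let $W$ be the wall of Lemma \ref{planewall}, and let $U$ and $Q$ be as in Lemma \ref{slabs}. By these two lemmas, $\tau-a$ is injective on $\Cc_0/U$, and hence on $Q$, whenever $|a|=1$. The ring $\RR=\C[\tau,\tau^{-1}]$ is a principal ideal domain. So the torsion submodule $Q_0$ of $Q$ is annihilated by a polynomial $q(\tau)$ with no zeros on the unit circle, and the modules $AF(W)$ and $Q/Q_0$ are free. Apply Theorem \ref{basis} to these two modules and take all $\kappa$-translates of the selected vectors. By Lemma \ref{slabs}, they are linearly independent and their span contains $q(\tau)N$. This proves the claim.

Let $H'$ be the period group of $\Lambda$. Let $A_\Lambda$ be the restriction of $A$ to the selected coordinates, viewed as a matrix over $\C[H']$. It is injective, and its image contains $qg\,\Cc_0$. So it is a square matrix, and $A_\Lambda Z$ is multiplication by $qg$ for some matrix $Z$ over $\C[H']$. Multiplication by $qg$ is invertible on $\ell^2$. Hence $\det A_\Lambda$ has no zeros on the dual group of $H'$, and $A_\Lambda$ is invertible on $\ell^2$. Its transpose is $c\mapsto(Tc)|_\Lambda$. Since $T:\ell^2\to S(\Phi)$ is an isomorphism, the proof is complete.
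\end{proof}

\subsection{Generators without compact support}

Fix a compact set $C$ with $C+H=G$. The {\it Wiener amalgam space} $\mathcal W(G)$ consists of the continuous functions with
$$\|\p\|_{\mathcal W}=\sum_{h\in H}\max_{C+h}|\p|<\infty.$$
The space $C_c(G)$ is dense in it.

\begin{theorem}\label{generic}
Suppose that $G$ is not discrete. The set of stable $\Phi\in\mathcal W(G)^r$ for which $S(\Phi)$ has a periodic complete interpolating set is open and dense in $\mathcal W(G)^r$.
\end{theorem}

\begin{proof}
Fix a periodic set $\Lambda$. By Schur's test, the operator $T:\ell^2\to L^2(G)$ and the operator $c\mapsto(Tc)|_\Lambda$ into $\ell^2(\Lambda)$ depend continuously on $\Phi\in\mathcal W(G)^r$. Our condition is that the first is bounded below and the second is invertible. Both conditions are open, and we take the union over all $\Lambda$.

For density, by Theorem \ref{main} it suffices to approximate any $\Phi\in C_c(G)^r$ by families in $C_c(G)^r$ with linearly independent translates. We use the dimension count of \cite{LFD}. Let $d$ be the rank of $H$ and $n=r+d$. Since $G/H$ is infinite, we can choose $x_1,\dots,x_n$ in different cosets of $H$, and $\beta_j\in C_c(G)$ with $\beta_j(x_k+h)=\dd_{jk}\dd_{h0}$ for $h\in H$. For $\chi\in\operatorname{Hom}(H,\C^*)$ consider the $r\times n$ matrix
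$$A(\chi)=\Big(\sum_{h\in H}\p_i(x_j-h)\chi(h)\Big)_{i,j}.$$
Replacing $\p_i$ by $\p_i+\sum_j\varepsilon_{ij}\beta_j$ replaces $A(\chi)$ by $A(\chi)+\varepsilon$.

The matrices of rank less than $r$ form a variety of codimension $d+1$, while $\operatorname{Hom}(H,\C^*)$ has dimension $d$. So, for all $\varepsilon$ outside a proper algebraic set, $A(\chi)+\varepsilon$ has rank $r$ for every $\chi$. By the Nullstellensatz, its maximal minors then generate the unit ideal of $\C[H]$. Hence the perturbed vectors $v_{x_j}$ generate $\Cc_0$, and the perturbed translates are linearly independent.
\end{proof}

The exceptional set in Theorem \ref{generic} can be nonempty, and compact support in Theorem \ref{plane} cannot be replaced by rapid decay.

\begin{theorem}\label{counter}
For every $d\ge2$ there is a stable pair $\Phi=(\p_1,\p_2)$ of Schwartz functions on $\R^d$, with $H=\Z^d$, such that $S(\Phi)$ has no complete interpolating set.
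\end{theorem}

The range function of the example is a sum of two line bundles with opposite Chern numbers. The sum is trivial, so good generators exist. But the two summands live on disjoint parts of the plane, and point evaluations cannot mix them.

Let $\gamma_{x,y}(t)=e^{2\pi iyt}e^{-\pi(t-x)^2}$. We use the fact that no family of these functions is a Riesz basis for $L^2(\R)$. Indeed, by Seip's theorem \cite{Seip}, its set of parameters would have lower density greater than $1$ and upper density less than $1$.

\begin{proof}
Let first $d=2$. Take a nonzero, real, smooth, $1$-periodic function $w$ supported in $(0,\frac12)+\Z$. For $f\in L^2(\R)$ define
$$Uf(x,y)=w(x)\,e^{2\pi iy\lfloor x\rfloor}\langle f,\gamma_{x,y}\rangle,\qquad U'f(x,y)=\overline{Uf(x-\tfrac12,y)}.$$
By Plancherel's theorem,
$$\|Uf\|_2^2=\int|f(t)|^2\Big(\int w(x)^2e^{-2\pi(t-x)^2}dx\Big)dt\asymp\|f\|_2^2.$$
So $V=UL^2(\R)\oplus U'L^2(\R)$ is a closed space of continuous functions, and its two summands have disjoint supports. For $k,l\in\Z$ put $\pi_{k,l}f(t)=e^{2\pi ilt}f(t-k)$. A change of variables gives $U\pi_{k,l}=t_{(k,l)}U$, and likewise for $U'$.

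Choose a real $f_1\in C_c^\infty(0,1)$ such that, with $f_2=f_1(\cdot-\frac12)$,
$$\sum_{k\in\Z}\big(f_1(t-k)^2+f_2(t-k)^2\big)=1.$$
Write $\check f(t)=f(-t)$, and define the Schwartz functions
$$\p_1=Uf_1-U'\check f_2,\qquad \p_2=Uf_2+U'\check f_1.$$
The Zak transform $\mathcal Zf(t,\omega)=\sum_kf(t-k)e^{2\pi ik\omega}$ is unitary from $L^2(\R)$ onto $L^2$ of any unit square. It turns $\pi_{k,l}$ into multiplication by $e^{2\pi i(lt-k\omega)}$, and $|\mathcal Zf_1|^2+|\mathcal Zf_2|^2=1$.

For $c\in\ell^2$ put $C_j(t,\omega)=\sum_{k,l}c(k,l,j)e^{2\pi i(lt-k\omega)}$. Since $U'$ is conjugate linear, we have $Tc=Uu+U'u'$, where
$$\begin{pmatrix}\mathcal Zu(t,\omega)\\[2pt] \overline{\mathcal Zu'(-t,-\omega)}\end{pmatrix}
=\begin{pmatrix}\mathcal Zf_1&\mathcal Zf_2\\[2pt] -\overline{\mathcal Zf_2}&\overline{\mathcal Zf_1}\end{pmatrix}
\begin{pmatrix}C_1\\[2pt] C_2\end{pmatrix}(t,\omega).$$
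The matrix is unitary. So $c\mapsto(u,u')$ is a norm-preserving bijection onto $L^2(\R)^2$. Therefore $\Phi$ is stable and $S(\Phi)=V$.

Suppose that $\Lambda$ is a complete interpolating set for $V$. Let $\Lambda_+$ be its part with $x\in(0,\frac12)+\Z$. The first summand of $V$ vanishes on $\Lambda\setminus\Lambda_+$, and the second vanishes on $\Lambda_+$. So $f\mapsto(Uf)|_{\Lambda_+}$ is an isomorphism onto $\ell^2(\Lambda_+)$. This means that $(w(x)\gamma_{x,y})_{(x,y)\in\Lambda_+}$ is a Riesz basis for $L^2(\R)$. The norms of its elements are bounded above and below, so the weights $w(x)$ can be removed. This contradicts Seip's theorem.

For $d>2$ use the generators $\p_j\otimes\beta$, with $0\ne\beta\in C_c^\infty((0,1)^{d-2})$. They are stable. The subspace $UL^2(\R)\otimes\beta$ and its orthogonal complement in $S(\Phi)$ again have disjoint supports, and the same argument applies.
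\end{proof}

\end{document}
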